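\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{{\mathcal{A}_{d,-\alpha}}}
\newcommand{\hf}{{}_2F_1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The fractional Laplacian of power functions]{A short proof of the formulae for the fractional Laplacian of power functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dyda's formulae for the fractional Laplacian of
$(1-|x|^2)_+^p$ and $x_d(1-|x|^2)_+^p$, for all $p>-1$ and in all dimensions at once.
The fractional Laplacian shifts two parameters of a differential equation satisfied by the first function,
so the only integral to be evaluated is a beta integral at the origin.
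\end{abstract}

\maketitle

\section{Main result and discussion}\label{sec:i}

For $0<\alpha<2$, the fractional Laplacian in $\R^d$ is the operator
\begin{equation}\label{eq:def}
 \Delta^{\alpha/2} w(x) = \Ad \lim_{\varepsilon\to 0^+}
 \int_{|y-x|>\varepsilon}\frac{w(y)-w(x)}{|x-y|^{d+\alpha}} \,dy,
 \qquad
 \Ad = \frac{2^\alpha \Gamma(\frac{d+\alpha}{2})}{ \pi^{d/2} |\Gamma(-\frac{\alpha}{2})|}.
\end{equation}
Our aim is a simple proof of the following result of Dyda \cite[Theorem~1]{Dyda}.

\begin{thm}\label{thm:main}
Let $d\geq 1$, $0<\alpha<2$ and $p>-1$. For $x\in\R^d$ put
$u_p(x)=(1-|x|^2)_+^p$ and $v_p(x)=x_d\,u_p(x)$, and let
\[
 \Phi^{(d)}_{p}(t) = C_{d,p}\;
 \hf\Big(\frac{d+\alpha}{2}, \frac{\alpha}{2}-p; \frac{d}{2}; t \Big),
 \qquad
 C_{d,p}=\frac{\Ad B(-\frac{\alpha}{2}, p+1)\pi^{d/2}}{\Gamma(\frac{d}{2})}.
\]
Then, for $|x|<1$,
\begin{align}
 \Delta^{\alpha/2} u_p(x) &=\Phi^{(d)}_{p}(|x|^2),\label{eq:u}\\
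 \Delta^{\alpha/2} v_p(x) &= x_d\, \Phi^{(d+2)}_{p}(|x|^2).\label{eq:v}
\end{align}
\end{thm}

It is understood that $u_p(x)=0$ for $|x|\geq 1$, whatever the value of $p$. As usual,
$B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$ and
\[
 \hf(a,b;c;t)=\sum_{k=0}^\infty \frac{(a)_k(b)_k}{(c)_k\,k!}\,t^k,\qquad |t|<1,
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$. Since $\Gamma(-\frac\alpha2)<0$, the constant can also be written as
\begin{equation}\label{eq:C}
 C_{d,p}=-\frac{2^\alpha\,\Gamma(\frac{d+\alpha}{2})\,\Gamma(p+1)}{\Gamma(\frac d2)\,\Gamma(p+1-\frac\alpha2)},
\end{equation}
which is zero for $p=\frac\alpha2-1$.

Formula \eqref{eq:u} for $p=\frac\alpha2$ is found in Getoor \cite{Getoor}.
For general $p$ we know of three earlier methods.
Dyda \cite{Dyda} settles the case $d=1$ by a M\"obius substitution and series expansions.
He then integrates over lines through $x$, using transformation formulae and contiguous relations
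for $\hf$, and makes a second calculation of this kind for $v_p$.
Biler, Imbert and Karch \cite{BIK} find the Riesz potential of $u_p$, $p>0$, from its Fourier transform,
which is a Bessel function, and from the Weber--Schafheitlin discontinuous integral; see also Huang \cite{Huang}.
Dyda, Kuznetsov and Kwa\'snicki \cite{DKK} use the Mellin transform to describe the action of
$\Delta^{\alpha/2}$ on Meijer $G$-functions, and their much more general results contain Theorem~\ref{thm:main}.

The proof below uses no integral transform, no integration of a non-constant function over a sphere
and no reduction to $d=1$. About $\hf$ we need only its defining series.
The idea takes two lines. Let $E=x\cdot\nabla$. For large $p$, the function $u=u_p$ satisfies
\[
 \Delta u=(E+d)(E-2p)u \qquad\text{on the whole of $\R^d$.}
\]
The operator $\Delta^{\alpha/2}$ commutes with $\Delta$ and, by scaling, turns $E$ into $E+\alpha$.
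Hence $f=\Delta^{\alpha/2}u$ satisfies
\[
 \Delta f=(E+d+\alpha)(E-2p+\alpha)f.
\]
For radial $f$ this is the hypergeometric equation with the parameters in \eqref{eq:u}, and it remains to find $f(0)$.
This also explains an observation made in \cite{Dyda}: in the ball $u_p=\hf(\frac d2,-p;\frac d2;|x|^2)$,
and \eqref{eq:u} raises the first two parameters by $\frac\alpha2$.

We have not seen this proof of Theorem~\ref{thm:main} elsewhere, but its ingredients have precedents.
Proving a hypergeometric identity through the differential equation is a classical method.
The closest work is that of Koornwinder \cite[Section~3.2]{Koornwinder}, who proves Bateman's formula for a
one-dimensional fractional integral by the same scheme: an intertwining relation for large parameters,
evaluation at the origin, and analytic continuation.
Continuation in the parameters is also used in \cite{BIK}.
The commutation rule for $E$ is well known; it appears, for instance, in the proof of the fractional
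Pohozaev identity \cite{RS}. The device of treating $v_p$ as a derivative of $u_{p+1}$ is in
Abatangelo, Jarohs and Salda\~na \cite[Lemma~3.1]{AJS}.
No result from these papers is assumed here.

Section~\ref{sec:de} contains two lemmata on the differential equation.
We prove Theorem~\ref{thm:main} for $p>4$ in Section~\ref{sec:smooth}, and for all $p>-1$ in Section~\ref{sec:general}.

\section{Differential equation}\label{sec:de}

From now on we write $L=\Delta^{\alpha/2}$. If $w$ is integrable on $\R^d$ and of class $C^2$ near $x$,
then symmetrising \eqref{eq:def} gives the absolutely convergent integral
\begin{equation}\label{eq:sym}
 Lw(x)=\frac{\Ad}{2}\int_{\R^d}\frac{w(x+y)+w(x-y)-2w(x)}{|y|^{d+\alpha}}\,dy.
\end{equation}
For $a,b\in\R$ we put
\[
 H_{a,b}=\Delta-(E+2a)(E+2b),\qquad E=x\cdot\nabla.
\]

\begin{lem}\label{lem:shift}
If $u\in C_c^4(\R^d)$, then $Lu\in C^2(\R^d)$, $\partial_j Lu=L\partial_j u$, and
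\[
 H_{a+\alpha/2,\,b+\alpha/2}\,Lu=LH_{a,b}\,u.
\]
\end{lem}

\begin{proof}
The numerator in \eqref{eq:sym} is bounded by a constant times $\|w\|_{C^2}\min(1,|y|^2)$.
Thus we may differentiate \eqref{eq:sym} with respect to a parameter whenever the derivative of $w$
in that parameter stays bounded in $C^2(\R^d)$.
For $w\in C_c^3(\R^d)$, this applies to translations and dilations of $w$.
Translations give $Lw\in C^1(\R^d)$ and
\[
 L\partial_j w=\partial_j Lw.
\]
For dilations, a change of variable in \eqref{eq:sym} shows that
$L[w(\lambda\,\cdot)](x)=\lambda^\alpha (Lw)(\lambda x)$ for $\lambda>0$. Differentiating at $\lambda=1$, we get
\[
 LEw=(E+\alpha)Lw.
\]
Since $\partial_ju$ and $Eu$ belong to $C_c^3(\R^d)$, each rule can be applied twice to $u$. This proves the lemma.
\end{proof}

In dimension one, ``radial'' means ``even''.

\begin{lem}\label{lem:unique}
If $f$ is a radial $C^2$ function in the open unit ball and $H_{a,b}f=0$ there, then
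$f(x)=f(0)\,\hf(a,b;\frac d2;|x|^2)$.
\end{lem}

\begin{proof}
The function $g(x)=\hf(a,b;\frac d2;|x|^2)$ satisfies $H_{a,b}\,g=0$ term by term, because
\begin{align*}
 \Delta|x|^{2k+2}&=4(k+1)(k+\tfrac d2)|x|^{2k},\\
 (E+2a)(E+2b)|x|^{2k}&=4(k+a)(k+b)|x|^{2k}.
\end{align*}
So, as functions of $r=|x|\in(0,1)$, both $f$ and $g$ solve
\[
 (1-r^2)\phi''+\Big(\frac{d-1}{r}-(2a+2b+1)r\Big)\phi'-4ab\,\phi=0.
\]
By Abel's formula for the Wronskian,
\[
 r^{d-1}(1-r^2)^{a+b+1-d/2}\,(fg'-f'g)
\]
is constant on $(0,1)$. It tends to zero as $r\to0$, since $f'(0)=g'(0)=0$ by symmetry.
Hence $f$ and $g$ are linearly dependent, and $g(0)=1$ gives $f=f(0)g$.
\end{proof}

\section{Smooth case}\label{sec:smooth}

In this section $p>4$, so that $u_p\in C_c^4(\R^d)$.

\begin{proof}[Proof of formula \eqref{eq:u} for $p>4$]
On all of $\R^d$ we have
\begin{equation}\label{eq:grad}
 \nabla u_p=-2p\,x\,u_{p-1},
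\end{equation}
and therefore $(E-2p)u_p=-2p\,(|x|^2u_{p-1}+u_p)=-2p\,u_{p-1}$. Thus
\[
 \nabla u_p=x\,(E-2p)u_p.
\]
Taking the divergence and using $\dv(xw)=(E+d)w$, we obtain $H_{d/2,-p}\,u_p=0$ on $\R^d$.
By Lemma~\ref{lem:shift}, the $C^2$ function $Lu_p$ is annihilated by $H_{(d+\alpha)/2,\,\alpha/2-p}$.
It is radial, as $L$ commutes with orthogonal maps, so Lemma~\ref{lem:unique} yields
\[
 Lu_p(x)=Lu_p(0)\;\hf\Big(\frac{d+\alpha}{2}, \frac{\alpha}{2}-p; \frac{d}{2}; |x|^2 \Big),\qquad |x|<1.
\]
Polar coordinates with $t=|y|^2$ give
\[
 Lu_p(0)=\frac{\Ad\,\pi^{d/2}}{\Gamma(\frac d2)}\int_0^\infty\frac{(1-t)_+^p-1}{t^{1+\alpha/2}}\,dt.
\]
We integrate by parts. The boundary terms vanish because $0<\alpha<2$, and the integral equals
\[
 -\frac{2p}{\alpha}\int_0^1 t^{-\alpha/2}(1-t)^{p-1}\,dt
 =-\frac{2p}{\alpha}B\Big(1-\frac\alpha2,p\Big)=B\Big(-\frac\alpha2,p+1\Big).
\]
Hence $Lu_p(0)=C_{d,p}$.
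\end{proof}

\begin{proof}[Proof of formula \eqref{eq:v} for $p>4$]
By \eqref{eq:grad} we have $\partial_d u_{p+1}=-2(p+1)v_p$. Lemma~\ref{lem:shift} and \eqref{eq:u} then give
\[
 Lv_p(x)=-\frac{\partial_d Lu_{p+1}(x)}{2(p+1)}=-\frac{x_d}{p+1}\,\big(\Phi^{(d)}_{p+1}\big)'(|x|^2),\qquad |x|<1.
\]
Differentiating the series term by term, we find
\[
 \big(\Phi^{(d)}_{p+1}\big)'(t)=-\frac{d+\alpha}{d}\Big(p+1-\frac\alpha2\Big)C_{d,p+1}\;
 \hf\Big(\frac{d+2+\alpha}{2}, \frac{\alpha}{2}-p; \frac{d+2}{2}; t \Big).
\]
By \eqref{eq:C}, the right-hand side is $-(p+1)\Phi^{(d+2)}_p(t)$, and \eqref{eq:v} follows.
\end{proof}

\section{General case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p>-1$]
Fix $x$ with $|x|<1$, and let $p$ range over the half-plane $\Omega=\{p\in\C:\re p>-1\}$.
Formulae \eqref{eq:u} and \eqref{eq:v} hold for real $p>4$. By the identity theorem, it is enough
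to check that both sides of each are holomorphic in $p\in\Omega$. Let $K\subset\Omega$ be compact.

On the right-hand sides, the constants are holomorphic by \eqref{eq:C}. The terms of the hypergeometric series
are polynomials in $p$. The series converge uniformly on $K$, because $|(\frac\alpha2-p)_k|\leq (M)_k$ with
$M=\max_K|\frac\alpha2-p|$.

For the left-hand sides, let $w_p$ stand for $u_p$ or $v_p$. The integrand in \eqref{eq:sym} with $w=w_p$
is holomorphic in $p$ for each $y\neq0$. Put $q=\min_K\re p>-1$ and $\rho=(1-|x|)/2$.
For $p\in K$ we have $|w_p|\leq u_q\in L^1(\R^d)$, and the second derivatives of $w_p$ are uniformly bounded
in the ball with centre $x$ and radius $\rho$. Hence, for some constant $c$ and all $p\in K$,
the integrand is dominated by
\[
 \begin{cases}
 c\,|y|^{2-d-\alpha}, & |y|\leq\rho,\\[2pt]
 \big(u_q(x+y)+u_q(x-y)+2u_q(x)\big)|y|^{-d-\alpha}, & |y|>\rho.
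 \end{cases}
\]
This function of $y$ is integrable, so $Lw_p(x)$ is holomorphic in $\Omega$.
\end{proof}

\end{document}
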